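\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\N{\mathcal{N}}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\ur{\mathrm{ur}}

\begin{document}
\title{Minimal fluctuating cost of coherent biochemical oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 1mm

\begin{abstract}
A free-running biochemical clock loses its phase after a number $\N$ of oscillations, and it runs only while it dissipates free energy. The mean dissipation per period was conjectured to be at least $4\pi^2\N k_BT$, but a recent counterexample shows that it can be arbitrarily small. Does coherence have any universal cost? We prove that the conjectured inequality holds, with the same constant, in every finite Markov network once the mean of the entropy production is replaced by an exponential average with the small weight $\alpha\simeq(2\pi\N)^{-2}$. We determine the minimal cost for every weight, which shows that neither the constant nor the weight can be improved. The bound follows from a master relation that also contains the thermodynamic uncertainty relation. It implies that the probability of dissipating at the conjectured rate decays at most one quarter as fast as the oscillation itself.
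\end{abstract}

\maketitle

Many processes in a cell are timed by chemical oscillators. The Kai proteins of cyanobacteria keep a circadian rhythm in a test tube supplied with ATP \cite{naka05}, and synthetic gene circuits oscillate in single bacteria \cite{potv16}. Because such a clock consists of finitely many molecules, its phase wanders and its correlation functions are damped. Their decay time, in units of the period, is the number of coherent oscillations $\N$.

Correlation functions of a chemical system cannot oscillate in equilibrium, so coherence has to be paid for \cite{cao15,bara17}. How much does it cost? On numerical grounds, Oberreiter, Seifert, and Barato \cite{ober22} conjectured that the mean entropy production per period obeys $\Delta S\ge4\pi^2\N$ in every finite Markov network with $\N\ge(2\pi)^{-1}$. They asked for a proof, and they asked whether this bound and the thermodynamic uncertainty relation \cite{bara15,ging16} have a common origin.

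Two recent developments set the stage. First, Gu \cite{gu26} proved the inequality with an extra factor $\eta\le1$ on the right-hand side, which measures how evenly the oscillating eigenvector is spread over the steady state. Ma, Zhang, and Gu \cite{ma26} sharpened this factor and included the number of states. Second, Shiraishi \cite{shir26} disproved the conjecture. In his networks the oscillation takes place in rarely visited states, and $\Delta S$ tends to zero while $\N$ stays finite.

The conjecture does hold for limit cycles with weak noise \cite{sant25,naga25,kolc26} and, with twice the constant, for linear Langevin equations \cite{naga26}. Other work constrains oscillations through cycle affinities \cite{ohga23,kolc26b}, or through dissipation combined with further information on the observable or the network \cite{shir23,dech23,kolc24,jia26,zhen26}. None of these results gives a cost that is valid for all networks and depends on $\N$ alone.

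Here we show that such a cost exists. Entropy production fluctuates, and we denote by $\Delta S_\alpha$ its exponential average per period with weight $\alpha$, defined in Eq.~\eqref{eqdSa}. This quantity tends to $\Delta S$ for $\alpha\to0$. We prove that every finite Markov network obeys
\begin{equation}
\Delta S_\alpha\ge4\pi^2\N\qquad\textrm{if}\quad\alpha(1+\alpha)\ge(2\pi\N)^{-2}.
\label{eqmain}
\end{equation}
For ten coherent oscillations, a weight of $2.6\times10^{-4}$ is enough to restore the full conjectured cost of about $395\,k_BT$ per period. No assumption is made on the topology, the noise strength, or the eigenvector, and there is no lower limit on $\N$. Both the constant and the condition on $\alpha$ are optimal.

The thermodynamic uncertainty relation concerns the spread of a current, whereas Eq.~\eqref{eqmain} concerns the relaxation of state observables. We find that both come from one inequality, Eq.~\eqref{eqmaster}, which answers the second question of Ref.~\cite{ober22}.

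Our setting is an irreducible Markov jump process on $\Omega$ states. A jump from $i$ to $j\neq i$ occurs at rate $k_{ij}$, which is nonzero exactly when $k_{ji}$ is. With the escape rates $r_i\equiv\sum_jk_{ij}$, the generator of the master equation is $\mathbf{L}_{ij}\equiv k_{ji}-\delta_{ij}r_i$. Its stationary distribution is $P_i$. We set $k_B=1$, so that a jump adds $a_{ij}\equiv\ln(k_{ij}/k_{ji})$ to the entropy of the environment \cite{seif12}. The sum of these increments up to time $t$ is $\Sigma_t$, and its mean rate is
\begin{equation}
\sigma\equiv\sum_{ij}P_ik_{ij}a_{ij}.
\end{equation}

An eigenvalue $\lambda=-\lambda_R+\ii\lambda_I$ of $\mathbf{L}$ with $\lambda_I>0$ describes an oscillation with period $2\pi/\lambda_I$ and decay rate $\lambda_R>0$. As in Ref.~\cite{ober22},
\begin{equation}
\N\equiv\frac{\lambda_I}{2\pi\lambda_R},\qquad\Delta S\equiv\frac{2\pi\sigma}{\lambda_I}.
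\end{equation}
The conjecture referred to the first nontrivial eigenvalue, the nonzero one with the smallest $\lambda_R$. Our bounds hold for every nonreal eigenvalue.

The fluctuations of $\Sigma_t$ are described by
\begin{equation}
\psi(\alpha)\equiv\lim_{t\to\infty}\frac1t\ln\langle\ee^{\alpha\Sigma_t}\rangle .
\end{equation}
This function is the Perron eigenvalue, i.e., the eigenvalue with largest real part, of the matrix $\mathbf{M}$ with elements $M_{ij}\equiv k_{ij}\ee^{\alpha a_{ij}}$ for $i\ne j$ and $M_{ii}\equiv-r_i$ \cite{lebo99}. It is analytic and convex, with $\psi(0)=0$ and $\psi'(0)=\sigma$. For $\alpha>0$ we define
\begin{equation}
\Delta S_\alpha\equiv\frac{2\pi}{\lambda_I}\frac{\psi(\alpha)}{u},\qquad u\equiv\alpha(1+\alpha).
\label{eqdSa}
\end{equation}
The ratio $\psi(\alpha)/\alpha$ is the rate of the R\'enyi divergence of order $1+\alpha$ between forward and time-reversed trajectories. We divide by the further factor $1+\alpha$ because Gaussian fluctuations that obey the fluctuation theorem have $\psi=u\sigma$, so that for them $\Delta S_\alpha=\Delta S$ for all $\alpha$.

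A unicyclic network with uniform rates $k_\pm$ serves as our reference. Its eigenvalues are
\begin{equation}
z_\nu=-(k_++k_-)\Big(1-\cos\frac{2\pi\nu}{\Omega}\Big)+\ii(k_+-k_-)\sin\frac{2\pi\nu}{\Omega},
\label{eqz}
\end{equation}
and $z_1$ is the first nontrivial one. With $a\equiv\ln(k_+/k_-)>0$, one has $\tanh(a/2)=2\pi\N\tan(\pi/\Omega)$ and \cite{ober22}
\begin{equation}
\Delta S_\ur(\N,\Omega)=\frac{4\pi}{\sin(2\pi/\Omega)}\,\mathrm{artanh}\Big(2\pi\N\tan\frac\pi\Omega\Big).
\label{equr}
\end{equation}
This function decreases to $4\pi^2\N$ for $\Omega\to\infty$. The generating function of the ring is $\psi_\ur=k_+(\ee^{\alpha a}-1)+k_-(\ee^{-\alpha a}-1)$, which gives
\begin{equation}
\frac{\Delta S_\alpha}{\Delta S_\ur}=\frac{\sinh(\alpha a/2)}{\alpha a/2}\,\frac{\sinh[(1+\alpha)a/2]}{(1+\alpha)\sinh(a/2)}.
\label{eqratio}
\end{equation}
If $\Omega\to\infty$ at fixed $\lambda$, then $a\to0$ and $\psi_\ur\to u\lambda_I^2/\lambda_R$. Long rings therefore saturate Eq.~\eqref{eqmain}.

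We now state the result in full. Let
\begin{equation}
x\equiv(2\pi\N)^2\alpha(1+\alpha),
\end{equation}
and let $\alpha_\N$ be the weight for which $x=1$. For every network, every eigenvalue with $\lambda_I>0$, and every $\alpha>0$,
\begin{equation}
\frac{\Delta S_\alpha}{4\pi^2\N}\ge f(x)\equiv
\begin{cases}
0,&x\le1/4,\\
(2\sqrt x-1)/x,&1/4\le x\le1,\\
1,&x\ge1.
\end{cases}
\label{eqfull}
\end{equation}
For $x\ge1$, a network with $\Omega$ states obeys the stronger bound
\begin{equation}
\Delta S_\alpha\ge\Delta S_\ur(\N,\Omega).
\label{eqfinite}
\end{equation}
Moreover, $f(x)$ is the infimum of the left-hand side of Eq.~\eqref{eqfull} over all finite networks that have the eigenvalue $\lambda$. If $\lambda$ is required to be the first nontrivial eigenvalue, $f(x)$ remains the infimum for $x\ge1$. For $x<1$ it is then approached in the limit $\N\to\infty$ at fixed $x$.

We give the proof for a slightly more general matrix. Let $d_{ij}=-d_{ji}$ be the real increments of an arbitrary current, and let $\xi$ be real. The matrix $\mathbf{K}(\xi)$ has off-diagonal elements $k_{ij}\ee^{\ii\xi d_{ij}}$ and diagonal elements $-r_i$, so that $\mathbf{K}(0)=\mathbf{L}^T$. Until Eq.~\eqref{eqmaster}, $\lambda=-\lambda_R+\ii\lambda_I$ is any eigenvalue of $\mathbf{K}(\xi)$, with right eigenvector $v_i=\rho_i\ee^{\ii\theta_i}$ and $\rho_i\ge0$.

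The first step removes the modulus of the eigenvector. Let $C$ be a connected component of the set of states with $\rho_i>0$. On $C$ we define an auxiliary process with rates
\begin{equation}
\tilde k_{ij}\equiv k_{ij}\rho_j/\rho_i .
\label{eqaux}
\end{equation}
This change of rates, a Doob transform \cite{chet15}, amounts to shifting the energy of state $i$ by $-2\ln\rho_i$. It preserves the affinity of every cycle in $C$. A neighbor of $C$ that lies outside $C$ has $v_j=0$. Hence, for $i\in C$, the eigenvalue equation divided by $v_i$ reads
\begin{equation}
\sum_{j\in C}\tilde k_{ij}\ee^{\ii\theta_{ij}}=r_i+\lambda,
\label{eqeig}
\end{equation}
where $\theta_{ij}\equiv\theta_j-\theta_i+\xi d_{ij}=-\theta_{ji}$.

The auxiliary process is irreducible, with stationary distribution $Q_i>0$ and fluxes $q_{ij}\equiv Q_i\tilde k_{ij}$. For each of its edges we write
\begin{equation}
\begin{aligned}
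T_{ij}&\equiv q_{ij}+q_{ji}=2g_{ij}\cosh(F_{ij}/2),\\
J_{ij}&\equiv q_{ij}-q_{ji}=2g_{ij}\sinh(F_{ij}/2),
\end{aligned}
\end{equation}
with $g_{ij}\equiv\sqrt{q_{ij}q_{ji}}$ and $F_{ij}\equiv\ln(q_{ij}/q_{ji})$. In the following, $\sum_e$ counts each edge in $C$ once, and we omit the indices where possible. The auxiliary process produces entropy at the rate $\tilde\sigma\equiv\sum_eJF$. Averaging Eq.~\eqref{eqeig} with $Q_i$ gives
\begin{equation}
\lambda_I=\sum_eJ\sin\theta,\qquad\lambda_R=w+c,
\label{eqsplit}
\end{equation}
where
\begin{equation}
w\equiv\sum_eT(1-\cos\theta),\qquad c\equiv\sum_{i\in C}Q_ir_i-\sum_eT.
\end{equation}
The decay rate thus splits into a dephasing rate $w\ge0$ and a remainder $c$.

The second step is the Cauchy--Schwarz argument familiar from Refs.~\cite{shir23,gu26}, applied to the auxiliary process. Since $JF\ge2J^2/T$ and $\sin^2\theta\le2(1-\cos\theta)$,
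\begin{equation}
\lambda_I^2\le\Big(\sum_e\frac{2J^2}{T}\Big)\Big(\sum_e\frac T2\sin^2\theta\Big)\le\tilde\sigma w .
\label{eqCS}
\end{equation}

The third step returns to the original process. We show that for all $\alpha\ge0$
\begin{equation}
\psi(\alpha)\ge u\tilde\sigma-c .
\label{eqkey}
\end{equation}
Let $h_i>0$ be the right Perron vector of $\mathbf{M}$, so that $\psi=\sum_jM_{ij}h_j/h_i$ for each $i$. Set $\beta\equiv1+2\alpha$ and $H_i\equiv\ln h_i+\alpha\ln Q_i-\beta\ln\rho_i$ on $C$. From $a_{ij}=F_{ij}+\ln(Q_j/Q_i)+2\ln(\rho_i/\rho_j)$ we obtain, on each edge in $C$,
\begin{equation}
Q_iM_{ij}h_j/h_i=g_{ij}\,\ee^{\beta F_{ij}/2+H_j-H_i}.
\end{equation}
We average the equation for $\psi$ with $Q_i$ and drop the nonnegative terms with $j\notin C$. This yields
\begin{equation}
\psi\ge-\sum_{i\in C}Q_ir_i+\sum_e2g\cosh\Big(\frac{\beta F}{2}+H_j-H_i\Big).
\label{eqcosh}
\end{equation}
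Define $G$ on each edge by $\sinh(G/2)=\beta\sinh(F/2)$. This choice multiplies all currents by $\beta$, as in the proof of the uncertainty relation by Gingrich \emph{et al.} \cite{ging16}. The convex function $\cosh$ lies above its tangent at $G/2$, so each term of the last sum is at least
\begin{equation}
2g\cosh\frac G2+\frac{\beta J}{2}(\beta F-G)+\beta J(H_j-H_i).
\end{equation}
The terms with $H$ sum to zero because the currents $J$ are stationary. Hence $\psi\ge-c+\sum_e\chi(\beta)$, with
\begin{equation}
\chi(\beta)\equiv2g\cosh\frac G2-T+\frac{\beta J}{2}(\beta F-G).
\end{equation}
We have $\chi(1)=0$. In the derivative, the terms with $dG/d\beta$ cancel, which leaves $\chi'(\beta)=\beta JF-JG/2$. The quantities $J$, $F$, and $G$ have the same sign, and $|G|\le\beta|F|$ because $\sinh(\beta y)\ge\beta\sinh y$ for $y\ge0$ and $\beta\ge1$. Therefore $\chi'\ge\beta JF/2$ and $\chi\ge(\beta^2-1)JF/4=uJF$. This proves Eq.~\eqref{eqkey}.

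Two special cases of Eq.~\eqref{eqkey} are needed. At $\alpha=0$ it gives $c\ge0$, that is, $w\le\lambda_R$. For $\xi=0$ and the constant eigenvector it gives the known parabolic bound $\psi\ge u\sigma\ge0$ \cite{piet16,ging16}. In general, Eqs.~\eqref{eqsplit} and \eqref{eqkey} combine to
\begin{equation}
\psi(\alpha)+\lambda_R\ge u\tilde\sigma+w .
\label{eqcomb}
\end{equation}
By Eq.~\eqref{eqCS}, the right-hand side is at least $2\sqrt u\,|\lambda_I|$. Every eigenvalue of $\mathbf{K}(\xi)$ thus obeys the master relation
\begin{equation}
\mathrm{Re}\,\lambda+2\sqrt{\alpha(1+\alpha)}\,|\mathrm{Im}\,\lambda|\le\psi(\alpha)
\label{eqmaster}
\end{equation}
for all $\alpha\ge0$, all $\xi$, and all currents.

The uncertainty relation is the limit of Eq.~\eqref{eqmaster} for small $\xi$. The eigenvalue of $\mathbf{K}(\xi)$ that vanishes at $\xi=0$ is $\ii\xi\bar\jmath-D\xi^2+O(\xi^3)$, where $\bar\jmath$ is the mean rate of the current and $2D$ is the growth rate of its variance. We set $\xi=y\sqrt\alpha$, divide by $\alpha$, and let $\alpha\to0$. The result is $2y|\bar\jmath|-Dy^2\le\sigma$ for all $y>0$, which is equivalent to the uncertainty relation $D\sigma\ge\bar\jmath^{\,2}$.

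The cost of coherence is the case $\xi=0$. With $\lambda_I>0$, Eq.~\eqref{eqCS} forces $w>0$, and Eq.~\eqref{eqcomb} gives
\begin{equation}
\psi(\alpha)\ge\min_{0<w\le\lambda_R}\Big(\frac{u\lambda_I^2}{w}+w\Big)-\lambda_R .
\end{equation}
Since $u\lambda_I^2=x\lambda_R^2$, the minimum lies at $w=\sqrt x\lambda_R$ for $x\le1$ and at $w=\lambda_R$ for $x\ge1$. Together with $\psi\ge0$, we obtain
\begin{equation}
\psi(\alpha)\ge\lambda_R\,xf(x).
\label{eqpsi}
\end{equation}
This inequality is Eq.~\eqref{eqfull}, because $\Delta S_\alpha/(4\pi^2\N)=\psi/(x\lambda_R)$. Equation~\eqref{eqmain} follows.

For Eq.~\eqref{eqfinite} we replace Eq.~\eqref{eqCS} by the main bound of Ref.~\cite{ma26}. Consider a stationary network with a complex observable $o_i$ that takes at most $\Omega$ values in the unit disk. Let $\mathcal{D}\equiv\frac12\sum_eT|o_j-o_i|^2$ and $\mathcal{W}\equiv\sum_eJ\,\mathrm{Im}(o_i^*o_j)>0$. That bound states that $\mathcal{W}\tan(\pi/\Omega)<\mathcal{D}$ and that the entropy production rate is at least
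\begin{equation}
s(\mathcal{D})\equiv\frac{2\mathcal{W}}{\sin(2\pi/\Omega)}\,\mathrm{artanh}\Big(\frac{\mathcal{W}}{\mathcal{D}}\tan\frac\pi\Omega\Big).
\end{equation}
(It is stated there for the exact number of values and the smallest enclosing disk, and it weakens when either grows.) For the auxiliary process with $o_i=\ee^{\ii\theta_i}$, we have $\mathcal{D}=w$ and $\mathcal{W}=\lambda_I$, so $\tilde\sigma\ge s(w)$. Now
\begin{equation}
-s'(w)=\frac{\lambda_I^2}{w^2\cos^2(\pi/\Omega)-\lambda_I^2\sin^2(\pi/\Omega)}\ge\frac{\lambda_I^2}{w^2}.
\end{equation}
For $x\ge1$ the function $us(w)+w$ is therefore nonincreasing up to $w=\lambda_R$. Equation~\eqref{eqcomb} then gives $\psi\ge us(\lambda_R)$, which is Eq.~\eqref{eqfinite}. The uniform ring attains it up to the factor in Eq.~\eqref{eqratio}, which is $1+O(\alpha)$ at fixed $a$.

We turn to optimality. Long rings settle the case $x\ge1$. For $x<1$, take a uniform ring with $\ell$ sites and $z_1=-\sqrt x\lambda_R+\ii\lambda_I$, and add one resting state. Each site decays to this state at rate $\epsilon\equiv(1-\sqrt x)\lambda_R$ and is reached from it at rate $\delta$. The Fourier mode of the ring, extended by zero, is an eigenvector with eigenvalue $z_1-\epsilon=\lambda$. The Perron vector of $\mathbf{M}$ is constant on the ring, so $\psi$ is the Perron eigenvalue of a $2\times2$ matrix. Its diagonal elements are $\psi_\ur-\epsilon$ and $-\ell\delta$, and the product of its off-diagonal elements is $\ell\epsilon\delta$. For $\delta\to0$ we get $\psi\to\max(0,\psi_\ur-\epsilon)$. For $\ell\to\infty$ we then have $\psi_\ur\to\sqrt x\lambda_R$, so Eq.~\eqref{eqpsi} becomes an equality.

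In this example the escape from the ring is slower than $\lambda_R$, so $\lambda$ is not the first nontrivial eigenvalue. To remove the slow mode we use a rare driven layer coupled to undriven ones, as in Ref.~\cite{shir26}. The jumps between layers must be chosen differently, since the slow mode has to be shifted by a finite fraction of $\lambda_R$.

Fix $0<x<1$, and set $b\equiv\sqrt x$ and $\epsilon\equiv1-b$. The layers are labeled $m=0,\ldots,n$, with $n\ge2$, and attempts to change the layer occur at rate $2$. An attempt leads from $m$ to $\min(m+1,n)$ with probability $p\equiv1-\epsilon/2$, and to $0$ otherwise. This is the winning-streak chain \cite{levi09}. Let $\mathbf{W}$ be its one-step matrix. The layer reached after $n$ attempts depends only on their outcomes, so $\mathbf{W}^n$ has identical rows. Hence the rate matrix $\mathbf{R}\equiv2(\mathbf{W}-\mathbf{1})$ has a simple eigenvalue $0$, and all its other eigenvalues are $-2$. Nevertheless, the top layer is left only at rate $\epsilon<1$.

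Let $\boldsymbol{\Pi}$ project onto the top layer, and let $\zeta_n>0$ be the Perron eigenvalue of $\mathbf{R}+b\boldsymbol{\Pi}$. Its eigenvalue equation gives $1=b[(\zeta_n-\mathbf{R})^{-1}]_{nn}$. We expand in powers of $\mathbf{W}$ and use $(\mathbf{W}^l)_{nn}=p^{\min(l,n)}\le p^l+p^n$ to find
\begin{equation}
1\le\frac{b}{\zeta_n+\epsilon}+\frac{b\,p^n}{\zeta_n}.
\end{equation}
It follows that $\limsup_{n\to\infty}\zeta_n\le\max(0,b-\epsilon)=xf(x)$. We fix a large $n$ and give every missing reverse transition a rate $\delta>0$. We also lower the rate from $n$ to $0$ by $\delta$, which keeps the escape rate of the top layer at $\epsilon$. By continuity, for small $\delta$ the nonzero eigenvalues of $\mathbf{R}$ have real parts below $-3/2$, and $\zeta_n$ changes arbitrarily little.

Each layer is now made a ring of $\ell\ge4$ sites, and jumps between layers leave the site unchanged. The top ring is uniform with $z_1=-b+\ii\omega$. The other rings have a rate $\kappa$ in both directions. In Fourier space, $\mathbf{L}^T$ splits into the blocks
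\begin{equation}
\mathbf{R}+z_\nu\boldsymbol{\Pi}-2\kappa[1-\cos(2\pi\nu/\ell)](\mathbf{1}-\boldsymbol{\Pi}).
\end{equation}
The block $\nu=0$ is $\mathbf{R}$. In any other block, as $\kappa\to\infty$, one eigenvalue tends to $z_\nu-\epsilon$ and the real parts of the others tend to $-\infty$. This follows from Gershgorin's theorem after rescaling the top component by $\sqrt\kappa$. By Eq.~\eqref{eqz}, $\mathrm{Re}\,z_\nu\le-2b$ for $\nu\ne0,\pm1$. For large $\kappa$, the first nontrivial eigenvalue is therefore arbitrarily close to $-1\pm\ii\omega$.

Finally, let $\omega\to\infty$ with $\ell/\omega\to\infty$ and with $\kappa$ large enough that $\lambda=-1+\ii\omega+o(1)$. At fixed $x$ we have $\alpha\to0$, and Eqs.~\eqref{equr} and \eqref{eqratio} give $\psi_\ur\to x/b=b$ for the top ring. The Perron vector of $\mathbf{M}$ does not depend on the site. Hence $\psi$ is the Perron eigenvalue of the tilted version of $\mathbf{R}$ plus $\psi_\ur\boldsymbol{\Pi}$, a matrix that converges to $\mathbf{R}+b\boldsymbol{\Pi}$. Thus $\psi\to\zeta_n$, which exceeds $xf(x)$ by as little as we like. This completes the proof of optimality.

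The bound has a direct meaning for the trajectories of a clock. A nonreal eigenvalue implies $\sigma>0$, so $\psi\ge u\sigma$ grows faster than linearly. The G\"artner--Ellis theorem \cite{demb98} then gives
\begin{equation}
\lim_{t\to\infty}\frac1t\ln\mathrm{Prob}(\Sigma_t\ge\gamma t)=-\sup_{\alpha\ge0}[\alpha\gamma-\psi(\alpha)].
\label{eqLD}
\end{equation}
The conjectured cost corresponds to the rate $\gamma=\lambda_I^2/\lambda_R$. For this rate, $\alpha\gamma\le u\gamma=\lambda_Rx$. Since $x[1-f(x)]\le1/4$, Eq.~\eqref{eqpsi} implies
\begin{equation}
\lim_{t\to\infty}\frac1t\ln\mathrm{Prob}\Big(\Sigma_t\ge\frac{\lambda_I^2}{\lambda_R}t\Big)\ge-\frac{\lambda_R}{4}.
\label{eqtail}
\end{equation}
The layered networks with $x=1/4$ show that the factor $1/4$ is optimal, also for the first nontrivial eigenvalue. Runs that pay $4\pi^2\N$ per period can be rare, but their probability decays at most one quarter as fast as the oscillation.

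A related consequence concerns the fuel supply. Suppose that free energy is supplied at a rate $\gamma$ with $\sigma<\gamma\le\lambda_I^2/\lambda_R$. The positive root $\alpha_\gamma$ of $\psi(\alpha)=\gamma\alpha$ is smaller than $\alpha_\N$, by Eq.~\eqref{eqmain}. We apply Eq.~\eqref{eqLD} to the rate $\psi'(\alpha_\gamma)$ and the time $t=B/[\psi'(\alpha_\gamma)-\gamma]$. It shows that consumption exceeds supply by $B$ with probability at least $\ee^{-\alpha_\gamma B}$, to leading exponential order in $B$. A clock that is fed below the conjectured rate thus needs a reserve of more than $1/\alpha_\N>(2\pi\N)^2$, in units of $k_BT$, for each factor $\ee$ of reliability.

Equation~\eqref{eqmain} also shows when the conjecture holds for the mean. Choose $\phi_i$ such that the increments $b_{ij}\equiv a_{ij}+\phi_j-\phi_i$ satisfy $\sum_jk_{ij}b_{ij}=\sigma$ for all $i$. This Poisson equation is solvable because the stationary average of $\sum_jk_{ij}a_{ij}$ is $\sigma$. A Perron eigenvalue is at most $\max_i\sum_jM_{ij}y_j/y_i$ for any positive vector $y$. With $y_i=\ee^{\alpha\phi_i}$ we get $\psi\le\alpha\sigma+\alpha^2V$, where
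\begin{equation}
V\equiv\max_i\sum_jk_{ij}\frac{\ee^{\alpha b_{ij}}-1-\alpha b_{ij}}{\alpha^2}.
\end{equation}
For small $\alpha$, $V$ is the largest local diffusion coefficient of the entropy production. Setting $\alpha=\alpha_\N$ gives
\begin{equation}
\Delta S\ge4\pi^2\N\,\frac{1+\alpha_\N}{1+\alpha_\N V/\sigma}.
\label{eqmean}
\end{equation}
This bound does not involve the oscillating eigenvector, and long rings saturate it. A violation of the conjecture by a finite factor requires a ratio $V/\sigma$ at least of order $\N^2$.

As a tool for inference, Eq.~\eqref{eqmain} needs only the period and the decay time of one mode, which need not be the slowest. For the repressilator data of Ref.~\cite{potv16}, the estimates $\N\simeq0.57$ and $\N\simeq1.42$ were used in Ref.~\cite{ober22} to infer costs of $22.5\,k_BT$ and $56.0\,k_BT$ per period. After the counterexample, these numbers are no longer guaranteed to bound the mean. If the fitted decay represents an eigenvalue, they do bound $\Delta S_\alpha$, for $\alpha\ge0.073$ and $\alpha\ge0.013$, respectively.

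The closest earlier result is the bound $\Delta S\ge\eta\,\Delta S_\ur$ of Ref.~\cite{ma26}, which refines that of Ref.~\cite{gu26}. Combined with $\psi\ge u\sigma$, it gives $\Delta S_\alpha\ge\eta\,\Delta S_\ur$, and $\eta$ can be arbitrarily small. Equation~\eqref{eqfinite} replaces $\eta$ by one. Mathematically, the difference lies in where the currents are evaluated. The earlier bounds use the true steady state, in which the eigenvector may be localized. We use the steady state of the auxiliary process, in which only the phase of the eigenvector remains. The price for changing the process is $c$, and it never exceeds $\lambda_R$.

Physically, the mean weights the dissipation of a clock by the probability that the clock is running, and the spectrum does not fix this probability. The exponential average depends instead on how long the clock keeps running once it has started. One coherent run lasts $\N$ periods and costs $4\pi^2\N^2$. The threshold $\alpha_\N$ is essentially the inverse of this amount.

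In conclusion, $\N$ coherent oscillations cost at least $4\pi^2\N$ per period in every finite Markov network, provided that the cost is averaged with a weight of at least $\alpha_\N$. For smaller weights the minimal cost is given by Eq.~\eqref{eqfull}, and it vanishes for $x\le1/4$. The conjecture of Ref.~\cite{ober22} and the counterexample of Ref.~\cite{shir26} correspond to the two ends of this curve.

One case is left open. For $x<1$ and finite $\N$, requiring $\lambda$ to be the first nontrivial eigenvalue might raise the minimum above $f(x)$. It would also be useful to evaluate $V/\sigma$ for models of the Kai system, since Eq.~\eqref{eqmean} would then tell how closely the bound applies to their mean consumption of ATP.

\end{document}
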